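\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}

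\title{Weak Dirichlet processes beyond quadratic variation:\\ optimal chain rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $C^{0,1}$ function of a c\`adl\`ag weak Dirichlet process with weakly finite quadratic variation is known to be weak Dirichlet. We extend this chain rule to weakly finite $p$-variation and determine the regularity it requires. For $1<p<4$, a continuous function maps every weak Dirichlet process with weakly finite $p$-variation to a weak Dirichlet process if and only if it lies in the little H\"older class of order $p/2$ (which is $C^1$ for $p=2$). For $p\ge4$ only affine functions do so; in particular the variation assumption cannot be dropped. The chain rule nevertheless holds for every $p$, with additional terms, as soon as the polynomials of degree at most $p/2$ in the process are weak Dirichlet. Finally, for $p>2$, the admissible continuous deterministic multipliers are exactly those with weakly finite $q$-variation, where $1/p+1/q=1/2$.
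\end{abstract}

{\bf Key words:} Weak Dirichlet processes; calculus via regularization; chain rule; $p$-variation; superposition operators.

{\small\textbf{MSC 2020:} 60H05; 60G44; 60G48}

\section{Introduction}

This paper is concerned with the changes of variables which preserve {\it weak Dirichlet processes}. Such a process has the form $X=X^c+A$, where $X^c$ is a continuous local martingale and $A$ has zero covariation with every continuous local martingale. The notion goes back to Errami and Russo \cite{er,er2}, and versions with jumps were developed in \cite{cjms,BR17}. The definition makes no reference to the quadratic variation of $X$.

The known chain rules do. Gozzi and Russo \cite{gr} proved that, if $X$ is a continuous weak Dirichlet process with finite quadratic variation and $v\in C^{0,1}$, then $Y=v(\cdot,X)$ is weak Dirichlet and
\begin{equation}\label{E:classical}
Y^c=Y_0+\int_0^\cdot\partial_xv(s,X_s)\,dX^c_s .
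\end{equation}
Bandini and Russo treated c\`adl\`ag processes in \cite{BR17}. In \cite[Section 3.4]{BR} (Theorem 3.36 of the May 2022 preprint) they obtained \eqref{E:classical} when $X$ only has {\it weakly finite quadratic variation}, i.e.\ when its approximate quadratic variations are tight. That theorem is our starting point. It is adapted to processes with values in an open interval in \cite{BR24}. Related $C^{0,1}$ formulae, for path-dependent functionals, random fields and generalized solutions of PDEs, appear in \cite{BLT,BV,FS,CR}. To our knowledge they all remain within the quadratic variation framework.

Calculus via regularization with finite cubic variation was developed in \cite{er2,CoR}. In \cite{CoR} the interaction with martingales is controlled by a structural assumption: the process is the sum of a finite quadratic variation process and a strongly predictable one. Connections between weak Dirichlet processes and controlled rough paths are studied in \cite{GORT}. As for functions which are less regular than $C^1$, Lowther \cite{Low} treated locally Lipschitz functions of real semimartingales and, under a differentiability condition along the path, of Dirichlet processes; see also \cite{Ken}. The converse problem is to describe all the functions which preserve a given class. It is classical for semimartingales \cite{CJPS} and for Dirichlet spaces \cite{Fitz}, but we know of no such description for weak Dirichlet processes.

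Ideally \eqref{E:classical} would hold for every weak Dirichlet process. We show that this is false, and we find how far it can be extended. Write $\cW_p$ for the class of $\R^d$-valued c\`adl\`ag weak Dirichlet processes such that the variables $\eps^{-1}\int_0^T|X_{s+\eps}-X_s|^pds$ are tight. Our results are the following.

\begin{enumerate}
\item Let $2\le p<4$. Theorem \ref{T:chain} gives \eqref{E:classical} for every $X\in\cW_p$, provided that $\partial_xv$ has modulus of continuity $o(|x-y|^{p/2-1})$ in space and $O(|t-s|^{1/2-1/p})$ in time. The latter bound is only needed in an integrated sense. For $p=2$ both conditions hold for every $v\in C^{0,1}$, and one recovers the theorem of \cite{BR}. No structural assumption is made on $X$.

\item Theorem \ref{T:chain} covers in fact every $p\ge1$. For $p\ge4$ one assumes that the polynomials of degree at most $p/2$ in $X$ are weak Dirichlet, which is clearly necessary for a chain rule to hold for all smooth functions. Higher order terms then appear in \eqref{E:classical}, and they need not vanish (Example \ref{Ex:square}).

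\item The space regularity is necessary and sufficient, function by function and for every $p>1$ (Theorem \ref{T:space}). A continuous $f$ maps all of $\cW_p$ to weak Dirichlet processes if and only if
\[
f\ \text{is little H\"older of order }p/2\quad(1<p<4),\qquad f\ \text{is affine}\quad(p\ge4).
\]
For $p=2$ the condition is $f\in C^1$. So no further time-homogeneous function can be admitted in the theorem of \cite{BR}, not even $|x|$. Moreover, only affine functions preserve the class of all weak Dirichlet processes. We obtain the corresponding characterization under the assumption of item 2 as well.

\item For $p>2$, a continuous function $\phi(t)$ multiplies all of $\cW_p$ into weak Dirichlet processes if and only if it has weakly finite $q$-variation, with $1/p+1/q=1/2$ (Theorem \ref{T:time}). Hence, for the full class $C^{0,1}$, the exponent $2$ cannot be increased, even in a Brownian filtration. Corollary \ref{C:holder} gives the exact range of H\"older exponents in time and space, endpoints included.
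\end{enumerate}

For functions depending jointly on $(t,x)$, our conditions are thus sharp in the H\"older scale. We do not claim a function-by-function characterization in that case.

The proofs in \cite{gr,BR} bound the total variation of the approximate bracket of $X$ with a test martingale $N$. No such bound is available when $p>2$. Instead we move the derivatives of $v$ into the test martingale, which then depends on the regularization parameter. This is legitimate because orthogonality to \emph{all} continuous martingales is automatically uniform, by the Banach--Steinhaus theorem. That theorem is applied in \cite[Section 4.1]{BR} with the function $v$ as the variable; here the variable is $N$.

\section{Preliminaries and notations}

We fix $T>0$ and $d\ge1$. Every stochastic basis $(\Omega,\cF,\F,\P)$ satisfies the usual conditions. Functions, processes and filtrations indexed by $[0,T]$ are extended to $\R$ by their values at the endpoints. We set $\delta_\eps Z_s=Z_{s+\eps}-Z_s$. We write $\|\cdot\|_p$ for the norm of $L^p(\R,ds)$, so that $\|Z\|_\infty$ is the supremum over time, and $\osc(Z,\eps)$ for the modulus of continuity.

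Let $\cM$ be the space of continuous local martingales vanishing at zero, with the u.c.p.\ topology. It is an $F$-space, and $N^k\to0$ in $\cM$ if and only if $\langle N^k\rangle_T\to0$ in probability. We use the Banach--Steinhaus theorem in the following form \cite[Theorem 2.6]{Rudin}: a pointwise convergent sequence of continuous linear maps from an $F$-space to a topological vector space is equicontinuous.

For a real c\`adl\`ag process $Y$ and $N\in\cM$ we put
\[
C_\eps(Y,N)=\frac1\eps\int_0^\cdot\delta_\eps Y_s\,\delta_\eps N_s\,ds,\qquad
D_\eps(Y,N)=\frac1\eps\int_0^\cdot Y_s(N_s-N_{s-\eps})\,ds .
\]

\begin{definition}\label{D:wd}
A real adapted c\`adl\`ag process $Y$ is weak Dirichlet if there is a continuous local martingale $Y^c$, with $Y^c_0=Y_0$, such that
\[
C_\eps(Y,N)\to\langle Y^c,N\rangle\quad\text{u.c.p.\ as }\eps\to0,\ \text{for every }N\in\cM .
\]
It is martingale orthogonal if $Y^c$ is constant.
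\end{definition}

This agrees with \cite[Proposition 3.2]{BR}, because $C_\eps(Y,N)$ differs from the approximate bracket used there by at most $4\|Y\|_\infty\osc(N,\eps)$. The process $Y^c$ is unique. By stopping and scaling, it suffices to consider $N$ with $\langle N\rangle_T\le1$.

\begin{definition}
Let $1\le p<\infty$. An $\R^d$-valued c\`adl\`ag process $X$ has weakly finite $p$-variation if the variables $\eps^{-1/p}\|\delta_\eps X\|_p$, $0<\eps\le1$, are tight. It has zero $p$-variation if they tend to zero in probability.

For an integer $n\ge0$, $\cW_{p,n}$ is the class of adapted c\`adl\`ag $X$ with weakly finite $p$-variation such that $P(X)$ is weak Dirichlet for every polynomial $P$ of degree at most $n$. We set $\cW_p=\cW_{p,1}$.
\end{definition}

Tightness is unaffected if one integrates over $[0,T]$ only, or considers small $\eps$ only. So for $p=2$ this is the notion of \cite{BR}. For a deterministic function it means $\|\delta_\eps\phi\|_p=O(\eps^{1/p})$.

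For a multi-index $\beta$, $\partial^\beta$ denotes a space derivative and $x^\beta$ a monomial. For $\sigma>0$, the {\it little H\"older class} $c^\sigma$ consists of the $f\in C^{\lfloor\sigma\rfloor}(\R^d)$ such that, for $|\beta|=\lfloor\sigma\rfloor$,
\[
|\partial^\beta f(x)-\partial^\beta f(y)|=o(|x-y|^{\sigma-\lfloor\sigma\rfloor})\quad\text{as }|x-y|\to0,
\]
uniformly on compact sets. Thus $c^\sigma=C^\sigma$ when $\sigma$ is an integer. Finite differences are denoted by
$\Delta^r_hf(x)=\sum_{j=0}^r(-1)^{r-j}\binom rjf(x+jh)$.

The next lemma rests on the stochastic Fubini argument of \cite{gr}.

\begin{lemma}\label{L:adapted}
Let $N\in\cM$.
\begin{itemize}
\item[(i)] Let $a^\eps$ be adapted c\`adl\`ag processes such that, a.s., $\sup_\eps\|a^\eps\|_\infty<\infty$ and $\sup_{u-\eps\le s<u}|a^\eps_s|\to0$ for every $u$. Then $\frac1\eps\int_0^\cdot a^\eps_s\,\delta_\eps N_s\,ds\to0$ u.c.p.
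\item[(ii)] Let $\langle N\rangle_T\le1$ and let $Z$ be adapted and c\`adl\`ag with $|Z|\le1$. Then
\[
\Big\|\frac1\eps\int_0^\cdot Z_s\,\delta_\eps N_s\,ds\Big\|_\infty\quad\text{and}\quad\|C_\eps(Z,N)-D_\eps(Z,N)\|_\infty
\]
are bounded in $L^2(\P)$ by an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
For adapted c\`adl\`ag $a$,
\[
\frac1\eps\int_0^ta_s\,\delta_\eps N_s\,ds=\int_0^t\Big(\frac1\eps\int_{(u-\eps)^+}^ua_s\,ds\Big)dN_u+\frac1\eps\int_{(t-\eps)^+}^ta_s(N_{s+\eps}-N_t)\,ds .
\]
The last term is at most $\|a\|_\infty\osc(N,\eps)$ in absolute value. Dominated convergence for stochastic integrals gives (i), and Doob's inequality gives the first bound in (ii). The second follows from
\[
(C_\eps-D_\eps)(Z,N)(t)=\frac1\eps\Big(\int_t^{t+\eps}-\int_0^\eps\Big)Z_s(N_s-N_{s-\eps})\,ds-\frac1\eps\int_0^tZ_s\,\delta_\eps N_s\,ds .\qedhere
\]
\end{proof}

\section{Chain rules under weakly finite $p$-variation}

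\subsection{Brackets with a varying martingale}

For $\theta\in[0,1]$ we set
\[
C^\theta_\eps(Y,N)=\frac1\eps\int_0^\cdot\delta_\eps Y_s\,(N_{s+\eps}-N_{s+\eps-\theta\eps})\,ds ,
\]
so that $C^1_\eps=C_\eps$. The following result needs no assumption on the variation of $Y$.

\begin{proposition}\label{P:moving}
Let $Y$ be weak Dirichlet, $\theta\in[0,1]$, $\eps_k\to0$, and $N^k\to N$ in $\cM$. Then
\[
C^\theta_{\eps_k}(Y,N^k)\to\theta\langle Y^c,N\rangle\quad\text{u.c.p.}
\]
\end{proposition}

\begin{proof}
We may take $\theta>0$. Let $L\in\cM$. The change of variable $u=s+(1-\theta)\eps$ gives
\[
C^\theta_\eps(Y,L)=\theta\,C_{\theta\eps}(Y,L)+\frac1\eps\int_0^\cdot(Y_u-Y_{u-(1-\theta)\eps})\,\delta_{\theta\eps}L_u\,du+O\big(\|Y\|_\infty\osc(L,\eps)\big).
\]
Since $Y$ has left limits, Lemma \ref{L:adapted}(i) applies to the second term. Hence $C^\theta_\eps(Y,L)\to\theta\langle Y^c,L\rangle$ u.c.p.

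The linear maps $L\mapsto C^\theta_{\eps_k}(Y,L)$ are continuous on $\cM$ for the u.c.p.\ topology, because $\|C^\theta_\eps(Y,L)\|_\infty\le4T\eps^{-1}\|Y\|_\infty\|L\|_\infty$. They converge pointwise, so they are equicontinuous. Therefore $C^\theta_{\eps_k}(Y,N^k-N)\to0$ u.c.p.
\end{proof}

\subsection{The stability theorem}

Let $p\ge1$ and let $n$ be an integer with $0\le n\le p/2$. For $1\le|\beta|\le n$ define $q_\beta\in\,]2,\infty]$ by
\[
\frac{|\beta|}p+\frac1{q_\beta}=\frac12 .
\]

\begin{hypothesis}\label{H}
The function $v:[0,T]\times\R^d\to\R$ and its space derivatives up to order $n$ are jointly continuous. For every closed ball $K$:
\begin{itemize}
\item[(a)] if $|\beta|=n$, then $|\partial^\beta v(t,x)-\partial^\beta v(t,y)|=o(|x-y|^{p/2-n})$, uniformly in $t$ and in $x,y\in K$;
\item[(b)] if $1\le|\beta|\le n$ and $q_\beta<\infty$, then
$\big\|\sup_{x\in K}|\delta_\eps\partial^\beta v(\cdot,x)|\big\|_{q_\beta}=O(\eps^{1/q_\beta})$.
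\end{itemize}
\end{hypothesis}

We denote by $P_{t,x}$ the Taylor polynomial of $v(t,\cdot)$ at $x$, and by $a_\beta(t,x)$ its coefficients:
\[
P_{t,x}(y)=\sum_{|\beta|\le n}\frac{\partial^\beta v(t,x)}{\beta!}(y-x)^\beta=\sum_{|\beta|\le n}a_\beta(t,x)\,y^\beta .
\]

\begin{theorem}\label{T:chain}
Let $X\in\cW_{p,n}$ and let $v$ satisfy Hypothesis \ref{H}. Then $Y=v(\cdot,X)$ is weak Dirichlet, and
\begin{equation}\label{E:chain}
Y^c=Y_0+\sum_{1\le|\beta|\le n}\int_0^\cdot a_\beta(s,X_{s-})\,d(X^\beta)^c_s .
\end{equation}
In particular, if $n=1$, then $Y^c=Y_0+\int_0^\cdot\nabla_xv(s,X_{s-})\cdot dX^c_s$.
\end{theorem}

\begin{remark}\label{R:chain}
\begin{itemize}
\item[(i)] For $p=2$ and $n=1$, Hypothesis \ref{H} just says that $v\in C^{0,1}$. With $d=1$ this is the stability theorem of \cite{BR}.
\item[(ii)] Condition (b) holds when $\partial^\beta v$ is $1/q_\beta$-H\"older in time, locally uniformly in $x$. For $v(t,x)=f(x)$ and $n=\lfloor p/2\rfloor$, Hypothesis \ref{H} says that $f\in c^{p/2}$. For instance, $c^{3/2}$ suffices for weak Dirichlet processes with strong finite cubic variation in the sense of \cite{CoR}.
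\item[(iii)] For $d=1$, $4\le p<6$, $X\in\cW_{p,2}$ and $f\in c^{p/2}$, formula \eqref{E:chain} reads
\[
f(X)^c=f(X_0)+\int_0^\cdot f'(X_{s-})\,dX^c_s+\frac12\int_0^\cdot f''(X_{s-})\big(d(X^2)^c_s-2X_{s-}\,dX^c_s\big).
\]
\item[(iv)] For $p\ge2$, $c^{p/2}$ is an algebra of locally Lipschitz functions. Hence the class $\cW_{p,\lfloor p/2\rfloor}$ is stable under maps with components in $c^{p/2}$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:chain}]
Fix $N\in\cM$ with $\langle N\rangle_T\le1$. We must prove that
\begin{equation}\label{E:goal}
C_\eps(Y,N)\to\sum_{1\le|\beta|\le n}\int_0^\cdot a_\beta(s,X_{s-})\,d\langle(X^\beta)^c,N\rangle_s\quad\text{u.c.p.}
\end{equation}

\emph{Step a). The main term.} Fix an integer $m\ge1$ and put $\eta=\eps/m$. For $1\le j\le m$ define the averaged Taylor polynomials
\[
\bar P^j_u(y)=\frac1{\eta\eps}\int_0^\eta\!\int_\eps^{2\eps}P_{u+j\eta+a,\,X_{u-b}}(y)\,db\,da=\sum_{|\beta|\le n}H^{j,\beta}_u\,y^\beta .
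\]
The processes $H^{j,\beta}$ are adapted and continuous. They are pathwise bounded uniformly in $\eps$, and $H^{j,\beta}_u\to a_\beta(u,X_{u-})$ for every $u$ as $\eps\to0$. Hence
\begin{equation}\label{E:Nconv}
N^{j,\beta}:=\int_0^\cdot H^{j,\beta}_u\,dN_u\to\int_0^\cdot a_\beta(u,X_{u-})\,dN_u\quad\text{in }\cM .
\end{equation}
Split $]s,s+\eps]$ into the intervals $I_j(s)=\,]s+\eps-j\eta,\,s+\eps-(j-1)\eta]$, and consider the random polynomial
\[
\Pi_s(y)=\sum_{j=1}^m\sum_{|\beta|\le n}y^\beta\int_{I_j(s)}dN^{j,\beta}_u .
\]
Define $E_s$ by
\begin{equation}\label{E:split}
\delta_\eps Y_s\,\delta_\eps N_s=\big(v(s+\eps,X_s)-v(s,X_s)\big)\delta_\eps N_s+\big(\Pi_s(X_{s+\eps})-\Pi_s(X_s)\big)+E_s ,
\end{equation}
and apply $\frac1\eps\int_0^\cdot ds$ to both sides. The first term on the right contributes nothing in the limit, by Lemma \ref{L:adapted}(i). The second contributes
\[
\sum_{1\le|\beta|\le n}\sum_{j=1}^m\big(C^{j/m}_\eps-C^{(j-1)/m}_\eps\big)(X^\beta,N^{j,\beta}).
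\]
By \eqref{E:Nconv} and Proposition \ref{P:moving}, this converges u.c.p.\ to the right-hand side of \eqref{E:goal}, whatever the value of $m$. It therefore suffices to show that, for every $\kappa>0$,
\begin{equation}\label{E:error}
\lim_{m\to\infty}\limsup_{\eps\to0}\P\Big(\frac1\eps\int_0^T|E_s|\,ds>\kappa\Big)=0 .
\end{equation}

\emph{Step b). Structure of the error.} Expanding $\Pi_s$ around $X_s$ gives
\begin{equation}\label{E:E}
E_s=\big(v(s+\eps,X_{s+\eps})-P_{s+\eps,X_s}(X_{s+\eps})\big)\delta_\eps N_s+\sum_{1\le|\beta|\le n}\frac{(\delta_\eps X_s)^\beta}{\beta!}\,Z^\beta_s ,
\end{equation}
where $Z^\beta_s=\partial^\beta v(s+\eps,X_s)\,\delta_\eps N_s-\partial^\beta\Pi_s(X_s)$. As $X_s$ is $\cF_s$-measurable, for each $s$ we have a.s.
\[
Z^\beta_s=\sum_{j=1}^m\int_{I_j(s)}\big(\partial^\beta v(s+\eps,X_s)-\partial^\beta\bar P^j_u(X_s)\big)\,dN_u .
\]
If $u\in I_j(s)$, $a\in[0,\eta]$ and $b\in[\eps,2\eps]$, then $u+j\eta+a\in[s+\eps,s+\eps+2\eta]$ and $u-b\in[s-2\eps,s]$. So the integrand is bounded in absolute value by
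\begin{align*}
\Theta^\beta_s={}&\frac1\eta\int_0^{2\eta}\big|\partial^\beta v(s+\eps+a,X_s)-\partial^\beta v(s+\eps,X_s)\big|\,da\\
&+\frac1\eps\int_0^{2\eps}\sup_t\big|\partial^\beta v(t,X_s)-\partial^\beta P_{t,X_{s-b}}(X_s)\big|\,db .
\end{align*}
This variable is $\cF_s$-measurable, which is the reason for the delay $b\ge\eps$ in $\bar P^j$. With $0/0=0$, It\^o's isometry gives $\E[(Z^\beta_s/\Theta^\beta_s)^2]\le\E[\delta_\eps\langle N\rangle_s]$. Since $\frac1\eps\int_0^T\delta_\eps\langle N\rangle_s\,ds\le1$, the variable
\[
\Lambda=\Big(\frac1\eps\int_0^T(\delta_\eps N_s)^2ds\Big)^{1/2}+\sum_{1\le|\beta|\le n}\Big(\frac1\eps\int_0^T(Z^\beta_s/\Theta^\beta_s)^2ds\Big)^{1/2}
\]
has expectation bounded uniformly in $\eps$ and $m$.

\emph{Step c). Large jumps.} Fix $\gamma>0$. Let $G_\eps$ be the set of $s\in[0,T]$ such that $|X_u-X_s|\le\gamma$ for all $u\in[s-2\eps,s+\eps]$. Since $X$ is c\`adl\`ag, there is a finite random subdivision $(t_i)$ of $[0,T]$ such that $X$ oscillates by at most $\gamma$ on each $[t_i,t_{i+1}[$. Then $[0,T]\setminus G_\eps\subset\bigcup_i[t_i-\eps,t_i+2\eps]$, a set of measure $O(\eps)$.

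For fixed $m$, \eqref{E:Nconv} implies that $\osc(N^{j,\beta},\eps)\to0$ in probability. By \eqref{E:split}, $\sup_s|E_s|\to0$ in probability. Consequently
\begin{equation}\label{E:bad}
\frac1\eps\int_{[0,T]\setminus G_\eps}|E_s|\,ds\to0\quad\text{in probability}.
\end{equation}

\emph{Step d). Estimate on $G_\eps$.} Let $K$ be a closed ball, and work on the event that the path of $X$ stays in $K$. By Hypothesis \ref{H}(a) and Taylor's formula,
\begin{equation}\label{E:taylor}
|\partial^\beta v(t,y)-\partial^\beta P_{t,x}(y)|\le\rho(\gamma)\,|y-x|^{p/2-|\beta|}
\end{equation}
for $|\beta|\le n$, all $t$, and $x,y\in K$ with $|x-y|\le\gamma$, where $\rho(\gamma)\to0$ as $\gamma\to0$. Set
\[
\Xi_\eps=\eps^{-1/p}\sup_{0<h\le2\eps}\|\delta_hX\|_p,\qquad
\tau(\eps,m)=\sum_{1\le|\beta|\le n}\eps^{-1/q_\beta}\sup_{0<a\le2\eta}\Big\|\sup_{x\in K}|\delta_a\partial^\beta v(\cdot,x)|\Big\|_{q_\beta}.
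\]
The family $(\Xi_\eps)$ is tight by Lemma \ref{L:sup}. In $\tau(\eps,m)$, the terms with $q_\beta<\infty$ are $O(m^{-1/q_\beta})$ by Hypothesis \ref{H}(b). Those with $q_\beta=\infty$ tend to zero with $\eps$, by uniform continuity. Thus $\lim_m\limsup_\eps\tau(\eps,m)=0$.

Since $p/2-|\beta|=p/q_\beta$, Minkowski's inequality and \eqref{E:taylor} yield
\[
\eps^{-1/q_\beta}\|\Theta^\beta1_{G_\eps}\|_{q_\beta}\le2\tau(\eps,m)+2\rho(\gamma)\,\Xi_\eps^{p/2-|\beta|}.
\]
To the first term of \eqref{E:E} we apply \eqref{E:taylor} with $\beta=0$ and the Cauchy--Schwarz inequality. To the product $|\delta_\eps X|^{|\beta|}\cdot\Theta^\beta\cdot|Z^\beta/\Theta^\beta|$ we apply H\"older's inequality with exponents $p/|\beta|$, $q_\beta$ and $2$. This gives, with $C=C(n,d)$,
\[
\frac1\eps\int_{G_\eps}|E_s|\,ds\le C\Lambda\,(1+\Xi_\eps)^{p/2}\big(\rho(\gamma)+\tau(\eps,m)\big).
\]
The factor $\Lambda(1+\Xi_\eps)^{p/2}$ does not depend on $\gamma$ and is tight, uniformly in $m$ and small $\eps$. Combine this with \eqref{E:bad}, and let successively $\eps\to0$, $m\to\infty$, $\gamma\to0$ and $K\uparrow\R^d$. We obtain \eqref{E:error}.
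\end{proof}

\section{Optimality of the chain rules}

\subsection{The functions which operate on weak Dirichlet processes}

We say that $f:\R^d\to\R$ {\it operates on} $\cW_{p,n}$ if $f(X)$ is weak Dirichlet for every $X\in\cW_{p,n}$, on every stochastic basis.

\begin{theorem}\label{T:space}
Let $p>1$, $n\ge1$, and let $f:\R^d\to\R$ be continuous.
\begin{itemize}
\item[(i)] If $p<2n+2$, then $f$ operates on $\cW_{p,n}$ if and only if $f\in c^{p/2}$.
\item[(ii)] If $p\ge2n+2$, then $f$ operates on $\cW_{p,n}$ if and only if $f$ is a polynomial of degree at most $n$.
\end{itemize}
If $f$ does not operate, there is a bounded continuous $X\in\cW_{p,n}$ for which $f(X)$ is not weak Dirichlet.
\end{theorem}

The case $n=1$ gives at once the following statements.

\begin{corollary}
\begin{itemize}
\item[(i)] A continuous function operates on the weak Dirichlet processes with weakly finite quadratic variation if and only if it is of class $C^1$.
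\item[(ii)] For $p>1$, the real processes in $\cW_p$ form an algebra on every stochastic basis if and only if $p<4$.
\item[(iii)] A continuous function preserves all weak Dirichlet processes if and only if it is affine.
\end{itemize}
\end{corollary}

Necessity comes from a single construction, which turns the weak Dirichlet property into the convergence of a sequence of finite differences.

\begin{proposition}\label{P:test}
Let $p>1$ and let $r\ge1$ be an integer. Let $1=m_0<m_1<\cdots$ be powers of $2$. Let $x_k,h_k\in\R^d$, $k\ge1$, satisfy $x_k\to x_\infty$ and $\sup_km_k|h_k|^p<\infty$. For continuous $F:\R^d\to\R$ set
\[
\lambda_k(F)=2^{-r}\sqrt{m_k}\;\Delta^r_{h_k}F(x_k).
\]
On a suitable stochastic basis there exist a bounded continuous adapted process $X$ with weakly finite $p$-variation, and $M\in\cM$ with $\langle M\rangle_T=1$, with the following property. For every continuous $F$, the process $F(X)$ is weak Dirichlet if and only if $\lambda_k(F)$ has a finite limit $\lambda$. In that case $F(X)^c=F(X_0)+\sqrt{2/\pi}\,\lambda M$.
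\end{proposition}

\begin{example}\label{Ex:square}
Take $d=1$, $p=4$, $r=2$, $x_k=0$ and $h_k=m_k^{-1/4}$. Then $X$ is martingale orthogonal, while $X^2$ is weak Dirichlet with $(X^2)^c=M/\sqrt{2\pi}$. So \eqref{E:classical} can fail even when $Y$ is weak Dirichlet, and the last term in Remark \ref{R:chain}(iii) is needed.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:space}]
Sufficiency in (i) is Theorem \ref{T:chain}, applied with $\lfloor p/2\rfloor\le n$ in place of $n$. In (ii) it holds by definition. Conversely, suppose that $f(X)$ is weak Dirichlet for every bounded continuous $X\in\cW_{p,n}$.

We first claim that $\Delta^{n+1}_hf(x)=o(|h|^{p/2})$, locally uniformly in $x$. Otherwise there are $\kappa>0$, a convergent sequence $(x_k)$ and nonzero $h_k\to0$ with $|\Delta^{n+1}_{h_k}f(x_k)|\ge\kappa|h_k|^{p/2}$. Passing to a subsequence, we find strictly increasing powers of two $m_k\ge2$ with $1\le m_k|h_k|^p<2$. Replace $h_k$ by $0$ for even $k$, and apply Proposition \ref{P:test} with $r=n+1$. Polynomials $P$ of degree at most $n$ have $\lambda_k(P)=0$, so $X\in\cW_{p,n}$. But $\lambda_k(f)=0$ for even $k$, and $|\lambda_k(f)|\ge2^{-r}\kappa$ for odd $k$. So $f(X)$ is not weak Dirichlet, a contradiction.

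By Lemma \ref{L:diff}(i), the claim proves (ii), and also (i) when $p/2$ is not an integer. Suppose finally that $r=p/2$ is an integer. Fix $e\in\R^d$ and set
\[
Q_j(x)=2^{j/2}\,\Delta^r_{2^{-j/p}e}f(x).
\]
Assume that $(Q_j)$ is not locally uniformly Cauchy. Then there are integers $1\le j_1<j_2<\cdots$ and a convergent sequence $(x_k)$, with $x_{2i-1}=x_{2i}$, such that $Q_{j_k}(x_k)$ has no finite limit. Apply Proposition \ref{P:test} with $m_k=2^{j_k}$ and $h_k=m_k^{-1/p}e$. For every polynomial $P$ we have $\lambda_k(P)\to2^{-r}(e\cdot\nabla)^rP(x_\infty)$, so $X\in\cW_{p,n}$. But $\lambda_k(f)=2^{-r}Q_{j_k}(x_k)$, which is again a contradiction. Hence $(Q_j)$ converges locally uniformly, and Lemma \ref{L:diff}(ii) gives $f\in C^r$.
\end{proof}

\subsection{Construction of the test processes}

We run a Brownian motion on a Cantor set which is covered, at level $k$, by $m_k$ short intervals. Across each of them $X$ moves from $x_k$ to one of the points $x_k+jh_k$. The parity of $j$ records the sign of the Brownian increment. The lengths of the intervals are random, so that a given $\eps$ is unlikely to fall near the transition between two levels.

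\begin{proof}[Proof of Proposition \ref{P:test}]
\emph{Step a). The scales.} Choose $R_k\ge12m_k$ with $m_k^p/R_k^{p-1}\to0$; in particular $m_k/R_k\to0$. Put $\ell_0=T$, $\eps_1=T/R_1$ and $\eps_{k+1}=\eps_k(R_kR_{k+1})^{-k-1}$. For $k\ge1$, let $\ell_k$ be a random variable with values in $[R_{k+1}\eps_{k+1},\,\eps_k/R_k]$ whose logarithm is uniformly distributed. This interval has logarithmic length $k\log(R_kR_{k+1})$. Call $\eps$ {\it $k$-good} if
\[
R_k\ell_k\le\eps\le\ell_{k-1}/R_k .
\]
Then $\eps_k$ is always $k$-good. A given $\eps\in[\eps_{k+1},\eps_k]$ is $k$-good or $(k+1)$-good unless $\eps/R_k<\ell_k<\eps R_{k+1}$. Therefore
\begin{equation}\label{E:good}
\P\big(\eps\text{ is $k$-good or $(k+1)$-good}\big)\ge1-1/k,\qquad\eps\in[\eps_{k+1},\eps_k].
\end{equation}

\emph{Step b). The Cantor set and the filtration.} We construct closed intervals $I_{k,1},\dots,I_{k,m_k}$ of length $\ell_k$, numbered from left to right, starting from $I_{0,1}=[0,T]$. Divide each interval of level $k-1$ into $2m_k/m_{k-1}+1$ pieces of equal length $w_k\ge\ell_{k-1}/(3m_k)$. Call the odd-numbered pieces {\it ramps} and the even-numbered ones {\it cells}. Place an interval of level $k$ at the centre of each cell. If $\eps$ is $k$-good, then
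\begin{equation}\label{E:sizes}
R_k\ell_k\le\eps\le3m_kw_k/R_k\le w_k/4 .
\end{equation}
Taking $\eps=\eps_k$ shows that the construction is possible. Moreover, for $k$-good $\eps$, each cell extends by more than $\eps$ on both sides of its interval.

Let $\mu:[0,T]\to[0,1]$ be the distribution function of the probability measure which gives mass $1/m_k$ to every $I_{k,i}$. It is continuous.

Let $B$ be a Brownian motion on $[0,1]$ and let $U_{k,i}$ be uniform variables, with $B$, the $U_{k,i}$ and the sequence $(\ell_k)$ mutually independent. Write $u_{k,i}=i/m_k$, and $L_{k,i}=L_{u_{k,i}}-L_{u_{k,i-1}}$ for any process $L$ on $[0,1]$. Let $\zeta_{k,i}=\sign B_{k,i}$. Choose $\xi_{k,i}\in\{0,\dots,r\}$, a function of $(\zeta_{k,i},U_{k,i})$, such that
\begin{equation}\label{E:label}
\P(\xi_{k,i}=j\mid\zeta_{k,i})=2^{-r}\binom rj\big(1+(-1)^{r-j}\zeta_{k,i}\big).
\end{equation}
Let $(\cG_u)$ be the usual augmentation of the filtration generated by the whole sequence $(\ell_k)$, by $B$ up to time $u$, and by the $U_{k,i}$ with $u_{k,i}\le u$. Each $\mu(t)$ is $\cG_0$-measurable, hence a stopping time. We set $\cF_t=\cG_{\mu(t)}$ and $M=B\circ\mu$.

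Every $N\in\cM$ with $\langle N\rangle_T\le1$ has the form $L\circ\mu$, where $L$ is a continuous square integrable $(\cG_u)$-martingale with $L_0=0$. Indeed, take $L_u=\E[N_T|\cG_u]$. Then $N=L\circ\mu$ by optional stopping. Also $L$ is continuous, because $N$ is continuous and $\mu$ is continuous and onto. Note that $\langle M,N\rangle=\langle B,L\rangle\circ\mu$.

\emph{Step c). The process.} Set $X=x_\infty$ at the times $0$ and $T$ and on the Cantor set $\bigcap_k\bigcup_iI_{k,i}$. In the cell of $I_{k,i}$, set $X=x_k$ to the left of $I_{k,i}$ and $X=x_k+\xi_{k,i}h_k$ to its right, endpoints included. This fixes $X$ at both ends of each ramp, and on the ramps we interpolate linearly.

The process $X$ is bounded by a constant. It is piecewise linear outside the intervals of level $k$, and its distance to $x_\infty$ on those intervals tends to zero uniformly as $k\to\infty$. So it is continuous. It is adapted, since $X_t$ involves only $(\ell_k)$ and variables $\xi_{k,i}$ with $u_{k,i}\le\mu(t)$.

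Let $\eps$ be $k$-good. We distinguish three kinds of times $s$.
\begin{itemize}
\item[1.] $[s,s+\eps]$ contains some $I_{k,i}$. For each $i$ these times have measure $\eps-\ell_k$. At such a time $X_s=x_k$, $X_{s+\eps}=x_k+\xi_{k,i}h_k$ and $\delta_\eps(L\circ\mu)_s=L_{k,i}$.
\item[2.] $[s,s+\eps]$ meets some $I_{k,i}$ without containing it. These times have total measure $2m_k\ell_k\le2\eps m_k/R_k$.
\item[3.] $[s,s+\eps]$ meets no $I_{k,i}$. Then $\delta_\eps\mu_s=0$ and $|\delta_\eps X_s|^p\le\eps^{p-1}\int_s^{s+\eps}|\dot X_u|^pdu$.
\end{itemize}
There are at most $4m_k$ ramps of level at most $k$. On each of them $\int|\dot X|^p\le Cw_k^{1-p}$. By \eqref{E:sizes},
\[
\eps^{-1}\|\delta_\eps X\|_p^p\le r^pm_k|h_k|^p+Cm_k/R_k+Cm_k(m_k/R_k)^{p-1},
\]
and the right-hand side is bounded in $k$. In view of \eqref{E:good}, $X$ has weakly finite $p$-variation.

\emph{Step d). Reduction to a discrete sum.} Let $F$ be continuous, and let $N=L\circ\mu$ be as in Step b). Put
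\[
F_{k,i}=F(x_k+\xi_{k,i}h_k)-F(x_k),\qquad S_k(u)=\sum_{i\le m_ku}F_{k,i}L_{k,i}.
\]
We have $|F_{k,i}|\le\omega_k$ for a deterministic sequence $\omega_k\to0$. Use the three cases of Step c), treating separately the cell, if any, which contains the upper limit of integration. For $k$-good $\eps$ this gives
\begin{equation}\label{E:discrete}
\|C_\eps(F(X),N)-S_k\circ\mu\|_\infty\le C\,(m_k/R_k+\omega_k)\,\|L\|_\infty .
\end{equation}
The variable $U_{k,i}$ is independent of $\cG_{u_{k,i}-}$, whereas $\zeta_{k,i}$ and $L_{k,i}$ are $\cG_{u_{k,i}-}$-measurable. By \eqref{E:label},
\[
F_{k,i}=\bar F_k+\lambda_k(F)\,m_k^{-1/2}\zeta_{k,i}+\tilde F_{k,i},
\]
where $\bar F_k$ is deterministic with $|\bar F_k|\le\omega_k$, and $|\tilde F_{k,i}|\le2\omega_k$ with $\E[\tilde F_{k,i}|\cG_{u_{k,i}-}]=0$. The contribution of $\bar F_k$ to $S_k$ is at most $\omega_k\|L\|_\infty$. That of the $\tilde F_{k,i}$ is a discrete martingale whose second moment is at most $4\omega_k^2$. By Doob's inequality,
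\begin{equation}\label{E:S}
\|S_k-\lambda_k(F)\Gamma_k\|_\infty\to0\ \text{in probability},\quad\text{where }\Gamma_k(u)=m_k^{-1/2}\sum_{i\le m_ku}\zeta_{k,i}L_{k,i}.
\end{equation}

We claim that
\begin{equation}\label{E:Gamma}
\Gamma_k\to\sqrt{2/\pi}\,\langle B,L\rangle\quad\text{u.c.p.}
\end{equation}
Both sides are linear in $L$. By the Cauchy--Schwarz inequality, their suprema have expectation at most $\E[L_1^2]^{1/2}$. By the Kunita--Watanabe decomposition and density, two cases suffice.

If $L=\int H\,dB$, with $H$ bounded, predictable and constant in time on the intervals of a dyadic partition, then \eqref{E:Gamma} is the law of large numbers for the variables $\sqrt{m_k}|B_{k,i}|$. If $\langle B,L\rangle=0$, then $\E[\zeta_{k,i}L_{k,i}|\cG_{u_{k,i-1}}]=0$, because $\zeta_{k,i}$ is a stochastic integral with respect to $B$ over $]u_{k,i-1},u_{k,i}]$. So $\Gamma_k$ is a discrete martingale with second moment at most $\E[L_1^2]/m_k$. This proves \eqref{E:Gamma}.

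\emph{Step e). Conclusion.} If $\lambda_k(F)\to\lambda$, then \eqref{E:good} and \eqref{E:discrete}--\eqref{E:Gamma} show that
\[
C_\eps(F(X),N)\to\sqrt{2/\pi}\,\lambda\,\langle M,N\rangle\quad\text{u.c.p.}
\]
Conversely, let $F(X)$ be weak Dirichlet. Take $L=B$ and $\eps=\eps_k$, which is always $k$-good. By \eqref{E:discrete} and \eqref{E:S}, $\lambda_k(F)\Gamma_k(1)$ converges in probability. Since $\Gamma_k(1)\to\sqrt{2/\pi}$, the sequence $\lambda_k(F)$ has a finite limit.
\end{proof}

\subsection{The regularity in time}

The filtration used above is a special one. The counterexamples of this subsection exist in every filtration which carries a Brownian motion.

\begin{theorem}\label{T:time}
Let $2<p<\infty$ and $1/p+1/q=1/2$. Let $\phi:[0,T]\to\R$ be continuous.
\begin{itemize}
\item[(i)] If $\phi$ has weakly finite $q$-variation, then $\phi X$ is weak Dirichlet for every real $X\in\cW_p$, and $(\phi X)^c=\phi(0)X_0+\int_0^\cdot\phi\,dX^c$.
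\item[(ii)] Otherwise, on every stochastic basis carrying an $\F$-Brownian motion $W$, there is a continuous martingale orthogonal process $X$ with zero $p$-variation such that $\phi X$ is not weak Dirichlet.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:holder}
Let $p>2$ and $\alpha,\nu\in\,]0,1]$. Consider the functions $v\in C^{0,1}$ which satisfy, on each compact set, an estimate
\[
|\nabla_xv(t,x)-\nabla_xv(s,y)|\le C\big(|t-s|^\nu+|x-y|^\alpha\big).
\]
The process $v(\cdot,X)$ is weak Dirichlet for all such $v$ and all $X\in\cW_p$, on every stochastic basis, if and only if
\[
\alpha>\frac p2-1\qquad\text{and}\qquad\nu\ge\frac12-\frac1p .
\]
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{T:chain} with $n=1$. If $\alpha\le p/2-1$, then $|x_1|^{1+\alpha}$ does not operate, by Theorem \ref{T:space}. If $\nu<1/q$, consider the Weierstrass function
\begin{equation}\label{E:weier}
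\phi(t)=\sum_{k\ge0}2^{-k\nu}\cos(2^{k+1}\pi t/T),
\end{equation}
which is $\nu$-H\"older. For $\eps=2^{-k-1}T$ and large $k$, Parseval's identity gives $\|\delta_\eps\phi\|_{L^2(0,T)}\ge c\,\eps^\nu$; the interval $[T-\eps,T]$ only causes an error $O(\eps^{\nu+1/2})$. Since $q>2$, $\phi$ does not have weakly finite $q$-variation. Apply Theorem \ref{T:time}(ii) to $v(t,x)=\phi(t)x_1$.
\end{proof}

\begin{remark}
For $p>4$ the function $x^2$ fails to operate even in a Brownian filtration. Take $\phi$ as in \eqref{E:weier} with $\nu=1/p<1/q$, and $X$ as in Theorem \ref{T:time}(ii). Continuous deterministic functions are martingale orthogonal by Lemma \ref{L:adapted}(i). So $X$ and $X+\phi$ belong to $\cW_p$. As $2\phi X=(X+\phi)^2-X^2-\phi^2$, one of their squares is not weak Dirichlet.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:time}]
Item (i) is Theorem \ref{T:chain} with $n=1$ and $v(t,x)=\phi(t)x$. We prove (ii), assuming $|\phi|\le1$. The process $X$ will consist of oscillations with zero time average. They are correlated with $\phi$, and their signs repeat those of the increments of $W$ after a random delay.

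\emph{Step a). Oscillations of $\phi$.} There is a Lipschitz function $g$ supported in $[0,1]$, with $|g|\le1$ and $\int g=0$, such that $c_\eta(t)=\int\phi(t+\eta u)g(u)\,du$ satisfies
\begin{equation}\label{E:unb}
\limsup_{\eta\to0}\eta^{-1/q}\|c_\eta\|_q=\infty .
\end{equation}
To see this, take a Lipschitz $\psi$ supported in $[0,1/2]$ with integral one, and set $\phi_\eta(t)=\int\phi(t+\eta u)\psi(u)\,du$. The choices $g(u)=2\psi(2u)-\psi(u)$ and $g(u)=\psi(u-1/2)-\psi(u)$ give respectively $c_\eta=\phi_{\eta/2}-\phi_\eta$ and $c_\eta=\delta_{\eta/2}\phi_\eta$. Suppose that both are $O(\eta^{1/q})$ in $L^q$. Summing the first over dyadic scales gives $\|\phi-\phi_\eta\|_q=O(\eta^{1/q})$. The second then gives $\|\delta_{\eta/2}\phi\|_q=O(\eta^{1/q})$, which is excluded. So a multiple of one of the two functions will do. From now on the constants $C$ depend only on $g$ and $p$.

Fix an integer $m\ge1$. For a grid $t_i=t_0+i\eta$, $i\in\mathbb Z$, put
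\[
\mathcal I=\{i:(m+2)\eta\le t_i\le T-\eta\},\qquad c_i=c_\eta(t_i),\qquad A=\Big(\sum_{i\in\mathcal I}|c_i|^q\Big)^{1/q}.
\]
The average of $\sum_{i\in\mathbb Z}|c_i|^q$ over $t_0\in[0,\eta]$ is $\eta^{-1}\|c_\eta\|_q^q$. Moreover $|c_i|\le1$, and at most $m+4$ indices outside $\mathcal I$ have $c_i\ne0$. By \eqref{E:unb}, we can choose the grid with $\eta$ as small and $A$ as large as we wish. For $i\in\mathcal I$ set
\[
h_i=\sign(c_i)(|c_i|/A)^{q/p},\qquad b_i=(|c_i|/A)^{q/2}.
\]
Then $\sum|h_i|^p=\sum b_i^2=1$ and $\sum h_ib_ic_i=A$.

\emph{Step b). A building block.} Let $\zeta_i=\sign(W_{t_{i+1}}-W_{t_i})$ and $g_i(s)=g((s-t_i)/\eta)$. For $1\le j\le m$ define
\[
Z^j=\sum_{i\in\mathcal I}h_i\,\zeta_{i-j}\,g_i .
\]
This process is adapted, has Lipschitz paths, and $|Z^j|\le1$. Since $\|Z^j\|_p\le\eta^{1/p}$ and $\|\dot Z^j\|_p\le C\eta^{1/p-1}$,
\begin{equation}\label{E:Zvar}
\|\delta_\eps Z^j\|_p\le C\eta^{1/p}\min(1,\eps/\eta)\le C\eps^{1/p}\qquad\text{for all }\eps>0 .
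\end{equation}
We claim that, for $L\in\cM$ with $\langle L\rangle_T\le1$,
\begin{equation}\label{E:Zbr}
\E\,\|C_\eps(Z^j,L)\|_\infty\le C\qquad\text{whenever }|j-\eps/\eta|\ge1 .
\end{equation}
If $\eps\le(j-1)\eta$, then $\delta_\eps Z^j$ is adapted and Lemma \ref{L:adapted}(ii) applies.

If $\eps\ge(j+1)\eta$, the same lemma allows us to estimate $D_\eps(Z^j,L)$ instead. Since $\int g_i=0$, its increment over $[t_i,t_{i+1}]$ equals
\[
\frac{h_i\zeta_{i-j}}\eps\int g_i(s)(L_s-L_{t_i})\,ds-\frac{h_i\zeta_{i-j}}\eps\int g_i(s)(L_{s-\eps}-L_{t_i-\eps})\,ds .
\]
The first terms are martingale differences for $(\cF_{t_{i+1}})_i$. The second terms are martingale differences for $(\cF_{t_{i-j+1}})_i$. Indeed the integral is $\cF_{t_{i-j}}$-measurable, while $\zeta_{i-j}$ is centred and independent of $\cF_{t_{i-j}}$. Since $\eta\le\eps$, in each family the second moments sum to at most $\E\langle L\rangle_T\le1$. An incomplete interval $[t_i,t]$ contributes at most $2\|L\|_\infty$. Doob's inequality now gives \eqref{E:Zbr}.

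\emph{Step c). A large bracket.} Let $J$ be a function of $W_\eta$ which is uniformly distributed on $\{1,\dots,m\}$. Set
\[
Z=Z^J,\qquad N=\eta^{-1/2}\sum_{i\in\mathcal I}b_i\int_0^\cdot1_{]t_{i-J},\,t_{i-J+1}]}\,dW,\qquad\bar\eps=(m+1)\eta .
\]
Both $Z$ and the integrand of $N$ vanish up to time $\eta$. So $Z$ is adapted, $N\in\cM$ and $\langle N\rangle_T=1$.

Let $d_i$ be the increment of $D_{\bar\eps}(\phi Z,N)$ over $[t_i,t_{i+1}]$. Given $J$, it depends only on the increments of $W$ in $[t_{i-m-1},t_{i+1}]\subset[\eta,T]$. For $s\in[t_i,t_{i+1}]$, the interval $[s-\bar\eps,s]$ contains $[t_{i-J},t_{i-J+1}]$. Hence
\[
\E[d_i|J]=\sqrt{\frac2\pi}\,\frac{h_ib_ic_i}{m+1},\qquad
\E[d_i^2|J]\le\frac{\langle N\rangle_{t_{i+1}}-\langle N\rangle_{t_{i-m-1}}}{(m+1)^2}.
\]
Given $J$, $d_i$ and $d_{i'}$ are independent when $|i-i'|\ge m+2$. So the conditional variance of $\sum d_i$ is at most $(2m+3)(m+2)/(m+1)^2\le4$. By Lemma \ref{L:adapted}(ii),
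\begin{equation}\label{E:large}
\E\Big|C_{\bar\eps}(\phi Z,N)(T)-\sqrt{\frac2\pi}\,\frac A{m+1}\Big|\le C .
\end{equation}

\emph{Step d). Summing the blocks.} For each $k\ge1$ carry out the construction with $m=2^k$, $\eta=\eta_k\le4^{-k}$ and $A\ge k^22^k(2^k+1)$. Denote the resulting objects by $Z_k,J_k,N_k,\bar\eps_k$. For $a\in\ell^1$ set
\[
X^a=\sum_ka_k2^{-k}Z_k .
\]
This process is adapted and continuous. Its partial sums have Lipschitz paths, so they are martingale orthogonal and have zero $p$-variation. By \eqref{E:Zvar}, $X^a$ has zero $p$-variation as well.

Fix $\eps>0$ and $L\in\cM$ with $\langle L\rangle_T\le1$. The event $\{|J_k-\eps/\eta_k|<1\}$ has probability at most $2^{1-k}$. Summing \eqref{E:Zbr} over $j$ shows that the integral of $\|C_\eps(Z_k,L)\|_\infty$ over its complement is at most $C2^k$. Therefore, for every $\kappa>0$,
\[
\P\Big(\Big\|C_\eps\Big(\sum_{k>l}a_k2^{-k}Z_k,\,L\Big)\Big\|_\infty>\kappa\Big)\le2^{1-l}+\frac C\kappa\sum_{k>l}|a_k| .
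\]
This bound is uniform in $\eps$ and tends to zero as $l\to\infty$. So $X^a$ is martingale orthogonal.

Suppose that $\phi X^a$ is weak Dirichlet for every $a\in\ell^1$. Consider the continuous linear maps
\[
\Phi_k:\ell^1\to L^0(\P),\qquad\Phi_k(a)=C_{\bar\eps_k}(\phi X^a,N_k/k)(T).
\]
Since $\bar\eps_k\to0$ and $N_k/k\to0$ in $\cM$, Proposition \ref{P:moving} gives $\Phi_k(a)\to0$ for every $a$. By the Banach--Steinhaus theorem $\Phi_k(e_k/k)\to0$ in probability, where $(e_k)$ is the canonical basis of $\ell^1$. But
\[
\Phi_k(e_k/k)=k^{-2}2^{-k}\,C_{\bar\eps_k}(\phi Z_k,N_k)(T),
\]
and by \eqref{E:large} this is at least $\sqrt{2/\pi}$ up to a term tending to zero in $L^1(\P)$. This contradiction proves (ii).
\end{proof}

\appendix
\section{Some technical results}

The first lemma adapts Steinhaus's argument on differences of sets of positive measure.

\begin{lemma}\label{L:sup}
If $X$ has weakly finite $p$-variation, then the variables $\eps^{-1/p}\sup_{0<h\le\eps}\|\delta_hX\|_p$, $0<\eps\le1/2$, are tight.
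\end{lemma}

\begin{proof}
The function $V(h)=\|\delta_hX\|_p$ is continuous and satisfies $V(h)\le V(h')+V(h+h')$. Given $\kappa>0$, choose $R$ such that $\P(V(h)>Rh^{1/p})\le\kappa$ for all $h\in\,]0,1]$. Let
\[
S=\{h\in\,]0,2\eps]:V(h)>Rh^{1/p}\}.
\]
Its Lebesgue measure satisfies $\E|S|\le2\eps\kappa$, so $|S|<\eps/2$ with probability at least $1-4\kappa$. On this event, for every $h\in\,]0,\eps]$ there is $h'\in\,]0,\eps]$ such that neither $h'$ nor $h+h'$ lies in $S$. Hence $V(h)\le2R(2\eps)^{1/p}$.
\end{proof}

The second is a local form of the classical description of H\"older classes by finite differences, which goes back to Zygmund \cite{Zyg}. We include a proof.

\begin{lemma}\label{L:diff}
Let $f:\R^d\to\R$ be continuous and let $r\ge1$ be an integer.
\begin{itemize}
\item[(i)] Let $\sigma>0$ and suppose that $\Delta^r_hf=o(|h|^\sigma)$ locally uniformly. If $\sigma\ge r$, then $f$ is a polynomial of degree less than $r$. If $\sigma$ is not an integer, then $f\in c^\sigma$.
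\item[(ii)] Let $t_j\downarrow0$. If $t_j^{-r}\Delta^r_{t_je}f$ converges locally uniformly for every $e\in\R^d$, then $f\in C^r$.
\end{itemize}
\end{lemma}

\begin{proof}
As $t\to0$, $t^{-r}\Delta^r_{te}f\to(e\cdot\nabla)^rf$ in the sense of distributions. The operators $(e\cdot\nabla)^r$ span the derivatives of order $r$. This proves (ii) and the first assertion of (i).

For the second assertion, take $\psi\in C^\infty_c(\R^d)$ with integral one and set
\[
f_j(x)=f(x)-(-1)^r\int\Delta^r_{2^{-j}y}f(x)\,\psi(y)\,dy .
\]
Then $f_j=f*\Psi_j$, where $\Psi_j=2^{jd}\Psi(2^j\cdot)$ for a fixed $\Psi\in C_c^\infty(\R^d)$. Also $f-f_j=o(2^{-j\sigma})$ locally uniformly. From
\[
f_{j+1}-f_j=(f-f_j)*\Psi_{j+1}-(f-f_{j+1})*\Psi_j
\]
we get $\partial^\beta(f_{j+1}-f_j)=o(2^{j(|\beta|-\sigma)})$ locally uniformly, for every $\beta$. Thus $f=f_0+\sum_j(f_{j+1}-f_j)$ belongs to $C^{\lfloor\sigma\rfloor}$. Let $|\beta|=\lfloor\sigma\rfloor$ and $\alpha=\sigma-|\beta|\in\,]0,1[$. On a given ball there are $\kappa_j\to0$ such that
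\[
|\partial^\beta f(x)-\partial^\beta f(y)|\le C|x-y|+\sum_{j\ge0}\kappa_j2^{-j\alpha}\min(1,2^j|x-y|)=o(|x-y|^\alpha).\qedhere
\]
\end{proof}

\end{document}
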